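\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\O{\mathcal{O}}
\def\la{\langle}\def\ra{\rangle}\def\w{\mathbf{w}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Predissociation by phase space tunneling]{Resonance widths for predissociation by phase space tunneling in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study two semiclassical Schr\"odinger operators on $\R^n$ with analytic potentials and a coupling of order $h$. The potential $V_2$ has a point well at $x=0$ at energy $0$, and $V_1$ is non-trapping. If $V_1(0)<0$, no barrier separates the well from the dissociation channel, and the tunneling takes place in phase space. We prove complete expansions
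$$\Im\rho=-h^{\frac32-n_E}f(h,\ln\tfrac1h)\,e^{-2S/h}$$
for all the simple low-lying levels, where $S$ is the action of a complex broken trajectory and the leading coefficient is explicit. This covers a shallow well above a general potential $V_1$, general potentials with a small gap $|V_1(0)|$, and open sets of potentials with an arbitrary gap and no real crossing. For general potentials and large gaps, we deduce an exponential lower bound on the width, in the mean with respect to the gap.
\end{abstract}
\maketitle

\section{Introduction}

In the Born--Oppenheimer description of predissociation, a bound state of an electronic level $V_2$ is weakly coupled to the continuum of a second level $V_1$. It turns into a resonance $\rho$, and the molecule breaks up at the rate $2|\Im\rho|/h$. Suppose that $V_2$ has a point well at $x=0$, at energy $0$. When $V_1(0)>0$, a barrier separates this well from the sea $\{V_1<0\}$. Klein \cite{Kl} bounded $\Im\rho$ in terms of the Agmon length of the barrier, and Grigis and Martinez \cite{GM1} found its complete expansion for the lowest resonance. Higher energies are studied in \cite{As,FMW,MS}.

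When $V_1(0)<0$, the well lies above the sea. This is the inverted regime of Marcus \cite{Mar}, and the setting of the energy gap law for radiationless transitions \cite{EJ}. The Agmon distance is now zero, but the two energy shells are still disjoint in phase space. For analytic potentials, Martinez \cite{Ma1} showed that this makes the width exponentially small. Optimal results were obtained for one-dimensional models by Nakamura \cite{Na} and Baklouti \cite{Ba}. For $n\ge2$, the only optimal result we know is that of Grigis and Martinez \cite{GM2}. It requires three conditions at once: $V_1=x_n-\mu$ is exactly linear, $\mu$ is small, and the well is $\tau V_2$ with $\tau$ small in terms of $\mu$. A formal instanton theory of this regime is given in \cite{HR}.

Here we obtain the complete expansion of the width, in any dimension and for every simple low-lying level, in each of the following situations:
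\begin{itemize}
\item the well is shallow, while $V_1$ and the gap $|V_1(0)|$ are general;
\item the gap is small, while $V_1$ and $V_2$ are general;
\item the gap is arbitrary, $V_1$ is nearly flat, and $V_2$ is near a well of a class that contains the Gaussian ones. Here the two levels never cross on the real domain.
\end{itemize}
All smallness conditions are independent of $h$, and the three results are cases of one theorem. For a general pair of potentials with a large gap we do not determine the exponent. We do prove that $|\Im\rho|\ge e^{-C/h}$ for most values of the gap.

The proof in \cite{GM2} returns to a barrier problem by an explicit unitary transformation, which is available because $V_1$ is linear. We use instead exponential weights on the Bargmann side, in the tradition of \cite{Sj1,HS2,Ma1}. The main difficulty is to find a weight that loses nothing in the exponent. Ours deforms the real phase space into a manifold which contains the complex tunneling path, on which the symbol of the closed level has non-negative real part, and on which the open level remains of real principal type. We construct it for a class of models, and show that it survives all small analytic perturbations, including those that destroy the symmetries of the model. On this manifold there are no caustics, and the crossing is the only singular point of the WKB solution. We pass it with Weber functions, following \cite{Pe,GM1}.

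Sections 2 and 3 contain the assumptions and the results. The weight is built in Section 4 and the asymptotic solution in Section 5. Section 6 gives the weighted estimates, which are used in Section 7 to approximate the resonant state. The width is computed in Section 8.

\section{Geometrical Assumptions}

On $L^2(\R^n)^2$, $n\ge1$, let
$$P=\begin{pmatrix}P_1&hR\\ hR^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j(x),\qquad R=r_0(x)+r_1(x)\cdot hD_x,$$
with $V_1,V_2$ real. We write $p_j=\xi^2+V_j$, $r=r_0+r_1\cdot\xi$, $\sigma=d\xi\wedge dx$, $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$, and $\Sigma=p_1^{-1}(0)\cap\R^{2n}$.

\medskip\noindent{\bf Assumption 1.} {\it One has $V_2\ge0$, $V_2^{-1}(0)=\{0\}$, $V_2''(0)>0$ and $\liminf_\infty V_2>0$. The potential $V_1$ has a negative limit at infinity, $V_1(0)\neq0$, and all the trajectories of $H_{p_1}$ in $\Sigma$ escape to infinity.}

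\medskip\noindent{\bf Assumption 2.} {\it The functions $V_1,V_2,r_0,r_1$ are holomorphic and bounded in $\mathcal S=\{|\Im x|<\delta_0+\delta_1|\Re x|\}$, where $\delta_0,\delta_1>0$.}
\medskip

Let $\mathsf v$ be a smooth vector field with $\mathsf v=0$ for $|x|\le R_0$ and $\mathsf v=x$ near infinity, and let $P_\theta$ be obtained from $P$ by the distortion $x\mapsto x+i\theta\mathsf v(x)$. The resonances are the eigenvalues of $P_\theta$ above its essential spectrum. They do not depend on the distortion, and neither do the resonant states in $\{|x|<R_0\}$ \cite{Hu}.

\subsection{Broken instantons}
Fix a simple eigenvalue $E$ of $-\Delta+\frac12\la V_2''(0)x,x\ra$, and let $n_E$ be the degree of its Hermite polynomial. Let $\varphi_2$ be the Agmon distance to $0$ for $V_2\,dx^2$. Since $p_1(0,0)\ne0$, the construction of \cite{HS1} (see also \cite{Ma1,GM2}) gives near $0$ a normalized formal eigenfunction
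\begin{equation}\label{well}
w=h^{-\frac n4-\frac{n_E}2}\begin{pmatrix}ha_1(x;h)\\ a_2(x;h)\end{pmatrix}e^{-\varphi_2(x)/h},\qquad a_j\sim\sum_{l\ge0}h^la_{j,l},
\end{equation}
with holomorphic coefficients and a real formal eigenvalue $hE+\O(h^2)$. We continue the complex Lagrangian manifold $\Lambda_2=\{\xi=i\nabla\varphi_2(x)\}$ along the flow of $-iH_{p_2}$. It carries the $n$-form $\varpi=a_{2,0}^2\,dx$, which is continued by the transport equation $\mathcal L_{H_{p_2}}\varpi=2iE\varpi$. For the ground state, $\varpi$ never vanishes.

Set $\mathcal C=\Lambda_2\cap p_1^{-1}(0)$. Adapting the terminology of \cite{GM2}, we call {\it broken instanton} a pair $(\omega,s)\in\mathcal C\times\R$ such that $\omega^\flat=\exp(isH_{p_1})\omega$ is real. Its {\it action} is $\Im\int\xi\,dx$, taken from $0$ to $\omega$ in $\Lambda_2$, and then from $\omega$ to $\omega^\flat$ along the flow.

Suppose that $\{p_1,p_2\}(\omega)\ne0$. Let $v=(v_1,\dots,v_{n-1})$ be a basis of $T_\omega\mathcal C$, and let $v^\flat$ be its image at $\omega^\flat$. The instanton is {\it non-degenerate} if the Hermitian matrix $\mathcal H=\big(\frac1{2i}\sigma(v_l^\flat,\overline{v_m^\flat})\big)_{l,m}$ is positive definite. We then set
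\begin{equation}\label{A}
A(\omega,s)=\pi^{\frac{n+1}2}\,|r(\omega)|^2\,e^{-2Es}\,\frac{|(\varpi/dp_1)(v)|}{\sqrt{\det\mathcal H}},
\end{equation}
where $dp_1\wedge(\varpi/dp_1)=\varpi$. This number does not depend on $v$.

\subsection{Models}
A {\it model} is a pair $p_1^0=W(x)$, $p_2^0=k(\xi)+U(x)$ with the properties (M1)--(M3) below.

\smallskip\noindent(M1) $W$ and $U$ are real-analytic, and $U$ satisfies the conditions imposed on $V_2$ in Assumption 1. The {\it shore} $\{W=0\}$ is non-empty and does not contain $0$, and $dW\ne0$ on it.

\smallskip\noindent(M2) $k$ is entire, even and real on $\R^n$, $k(0)=0$, and $k''(0)$ commutes with $U''(0)$. For real $\xi,\eta$,
$$\Re k(\xi+i\eta)\ge k(i\eta)+c\min(1,|\xi|^2),$$
with $c>0$ locally uniform in $\eta$.

\smallskip
This inequality holds for $k=\xi^2$. It also holds for $k(\xi)=\int(1-\cos y\cdot\xi)\,d\nu(y)$, if $\nu\neq0$ is an even positive measure with a density and with all exponential moments. Indeed, in that case $\Re k(\xi+i\eta)-k(i\eta)\ge k(\xi)$.

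By (M2), the even function $K(\eta)=-k(i\eta)$ has a positive Hessian. Let $\varphi$ be the distance to $0$ for the Finsler metric whose dual unit balls are $\{K(\eta)\le U(x)\}$ (compare \cite{KR}). For $k=\xi^2$ it is the Agmon distance.

\smallskip\noindent(M3) The minimum $S^0$ of $\varphi$ on the shore is attained at finitely many points $x^1,\dots,x^J$. The function $\varphi$ is analytic near a minimal geodesic from $0$ to each $x^j$, end points included, and these minima are non-degenerate.

\smallskip
Condition (M3) plays the role of Assumption 5 of \cite{GM1} with $n_\Gamma=0$. Write $\nabla\varphi(x^j)=s_j^0\nabla W(x^j)$. Then $\omega_j^0=(x^j,i\nabla\varphi(x^j))$ and $s_j^0$ form a broken instanton of the model, with action $S^0$ and real end point $(x^j,0)$. It is non-degenerate, because the geodesic is transversal to the shore and $\mathcal H$ is the Hessian of $\varphi$ on the shore.

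We say that $P$ is {\it $\varepsilon$-close to the model on} $\mathcal U\subset\C^{2n}$ if there are constants $c_1,c_2,\lambda_1,\lambda_2>0$, and a map
\begin{equation}\label{kappa}
\varkappa(x,\xi)=(\lambda_1x,\lambda_2\xi)\quad\text{or}\quad\varkappa(x,\xi)=(\lambda_1\xi,-\lambda_2x),
\end{equation}
such that $\varkappa(\mathcal U)\subset\{|\Im x|<\delta_0\}$ and $|c_j\,p_j\circ\varkappa-p_j^0|\le\varepsilon$ on $\mathcal U$, for $j=1,2$.

\section{Main Results}

\begin{theorem}\label{main}
For each model and each $\delta>0$ there exist $\varepsilon>0$ and a bounded open set $\mathcal U\subset\{|\Im x|<\delta\}$ with the following property. Let $P$ satisfy Assumptions 1 and 2 and be $\varepsilon$-close to the model on $\mathcal U$. Then each instanton of the model deforms into a unique broken instanton $(\omega_j,s_j)$ of $P$, which is non-degenerate. Let $S_j>0$ be its action and $S=\min S_j$.

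If the points $\omega_j^\flat$ lie on distinct trajectories of $H_{p_1}$, the unique resonance $\rho=hE+\O(h^2)$ of $P$ satisfies
$$\Im\rho=-h^{\frac32-n_E}f(h,\ln\tfrac1h)\,e^{-2S/h},\qquad f\sim\sum_{0\le m\le l}f_{l,m}h^l(\ln\tfrac1h)^m,$$
with $f_{0,0}=\sum_{S_j=S}A(\omega_j,s_j)$. For the lowest resonance, $f_{0,0}>0$ as soon as $r(\omega_j)\neq0$ for one $j$ with $S_j=S$.
\end{theorem}

\begin{corollary}\label{cor}
Under Assumptions 1 and 2, this expansion holds in the following cases.

{\rm(a) Shallow well.} The potentials are $V_1$ and $\tau V_2$, the pair $(V_1,\xi^2+V_2)$ is a model, and $0<\tau\le\tau_0$. Here $S=\sqrt\tau\,(S^0+\O(\tau))$.

{\rm(b) Small gap.} The potentials are $V_1-\mu$ and $V_2$, with $V_1(0)=0$, $\nabla V_1(0)\ne0$ and $0<|\mu|\le\mu_0$. There is one instanton, and with $\Omega=(V_2''(0)/2)^{1/2}$,
$$S=\frac{\mu^2}{2\la\Omega^{-1}\nabla V_1(0),\nabla V_1(0)\ra}+\O(\mu^3).$$

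{\rm(c) Arbitrary gap, no crossing.} Fix $\delta_1>0$, $\mu>0$ and a function $k$ such that $(x^2-\mu,\,k(\xi)+x^2)$ is a model. There are $\delta_0,\varepsilon>0$ such that the expansion holds whenever $|V_1+\mu|\le\varepsilon$ on $\mathcal S$ and $|V_2-k|\le\varepsilon$ on $\{x\in\C^n;\,|x|<\delta_0\}$.
\end{corollary}

\begin{remark}\label{rem}
In (a) and (b), $\omega_j$ lies above a real point $x_j^*$ at which the two potentials cross. If $d_1$ and $d_2$ are their Agmon distances, then
$$S_j=d_2(0,x_j^*)\pm d_1(x_j^*,\text{sea}).$$
The sign is $+$ when the well is inside the island, as in \cite{GM1}, and $-$ when it lies above the sea.

In (c) the crossing point is complex. One may take $k=1-\exp(-\sum\alpha_l\xi_l^2)$ with $\alpha_1>\alpha_l>0$ for $l\ge2$, and any $\mu>0$. Then $S^0=\alpha_1^{-1/2}\int_0^{\sqrt\mu}\sqrt{\ln(1+t^2)}\,dt$.
\end{remark}

The last result has no smallness condition.

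\begin{theorem}\label{global}
Suppose that $V_1(0)=0$, $\nabla V_1(0)\neq0$, $r_0(0)\ne0$, and that $(V_1-\mu,V_2)$ satisfies Assumptions 1 and 2 for all $\mu\in(0,\mu_1]$. Let $\rho(\mu)$ be the lowest resonance. For every compact interval $I\subset(0,\mu_1]$ there is $C$ such that, for small $h$,
$$\int_I\big|\ln|\Im\rho(\mu)|\big|\,d\mu\le C/h.$$
In particular $|\Im\rho(\mu)|\ge e^{-L/h}$ outside a subset of $I$ of measure at most $C/L$.
\end{theorem}

\section{Weights in phase space}

\subsection{Preliminaries}
Given $\kappa>0$, we use $z=x-i\kappa\xi$ and $\zeta=\xi$ as canonical coordinates on $\C^{2n}$. We call $z$ the projection, and identify $\R^{2n}$ with $\C^n$ through $z=x-iy$, $y=\kappa\xi$. To a real function $G(z)$ we associate
$$\Phi_G=\frac{y^2}{2\kappa}-G,\qquad\zeta_G=\frac2i\partial_z\Phi_G,\qquad\Lambda_G=\{\zeta=\zeta_G(z)\}.$$
In the original coordinates, the point of $\Lambda_G$ above $z$ is
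\begin{equation}\label{iota}
\iota_G(z)=(x-\kappa\partial_xG-i\partial_\xi G,\ \xi-\kappa^{-1}\partial_\xi G+i\partial_xG).
\end{equation}
The manifold $\Lambda_G$ is Lagrangian for $\Im\sigma$, and every such manifold that projects diffeomorphically is locally of this form. On $\Lambda_G$,
\begin{equation}\label{dG}
dG=\Im(\xi\,dx)+d\Big(\frac{(\Im z)^2}{2\kappa}-\frac\kappa2\Re\xi^2\Big),
\end{equation}
and the last bracket vanishes at real points. If $p$ is holomorphic, $b\in\C$ and $F$ is real, then
\begin{equation}\label{var}
\frac d{d\theta}\Big|_{\theta=0}\Re\big(b\,p\circ\iota_{G-\theta F}\big)=YF,
\end{equation}
where the real vector field $Y$ is the projection of $-ibH_p$. Finally, \eqref{iota} keeps its form under the maps \eqref{kappa}, after a change of $\kappa$ and a multiplication of $G$ by $\lambda_1\lambda_2$. We may therefore construct weights in the coordinates of the model.

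Where $\Lambda_2$ projects diffeomorphically we write $\Lambda_2=\Lambda_{g_2}$, with $g_2(0)=0$, and we denote by $X$ the projection of $-iH_{p_2}|_{\Lambda_2}$. Near $0$ one has $g_2\asymp|z|^2$.

\begin{proposition}\label{weight}
One can choose $\mathcal U$ and $\varepsilon$ so that the instantons $(\omega_j,s_j)$ exist and are non-degenerate, and so that the following holds. There are $\kappa,\eta>0$, a ball $B$ centered at $0$, a smooth function $G$, and disjoint compact integral curves $\gamma_j$ of $X$ starting on $\partial B$, such that, with $q_l=p_l\circ\iota_G$:
\begin{enumerate}
\item On the neighborhood $\{g_2\le4\eta\}$ of $0$, and for $0\le\vartheta\le1$, one has $\Re p_2\circ\iota_{(1-\vartheta)g_2}\ge c\vartheta g_2$ and $p_1\circ\iota_{(1-\vartheta)g_2}\ne0$. Moreover $g_2\le\eta$ on $B$.
\item $G=S$ outside a compact set, $\sup|\partial_\xi G|<\delta_0$, and $\Phi_G$ is strictly plurisubharmonic.
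\item $Z=q_1^{-1}(0)$ is a real hypersurface disjoint from $\overline B$, on which $dq_1\ne0$. For some real $s\in C_0^\infty(\Sigma)$ with $s(\omega_j^\flat)=s_j$,
$$\iota_G(Z)=\{\exp(-is(\omega)H_{p_1})\omega\,;\ \omega\in\Sigma\}.$$
\item Outside $B$ one has $\Re q_2\ge0$, with equality only on the $\gamma_j$, where $\iota_G=\iota_{g_2}$. Each $\gamma_j$ meets $Z$ transversally at a single interior point $z_j$, and $\iota_G(z_j)=\omega_j$.
\item Near $\overline B\cup\bigcup\gamma_j$, the function $g_2$ is defined and $G\le g_2$, strictly outside this set. Near $z_j$, $g_2-G-(S_j-S)\asymp\dist(z,\gamma_j)^2$.
\end{enumerate}
\end{proposition}

The closeness to a model is used only through this proposition, which is therefore a sufficient condition for Theorem \ref{main}. Its proof takes the rest of the section.

\subsection{A subsolution}
\begin{lemma}\label{sub}
Let $\Gamma$ be the union of the minimal geodesics of the model, slightly prolonged beyond the shore. There is $\phi\in C^\infty(\R^n)$, equal to $S^0$ on the shore and outside a compact set, such that $K(\nabla\phi)<U$ outside $\Gamma$. Near $\Gamma$ one has $\phi\le\varphi$, with equality exactly on $\Gamma$. Except at $0$ and at the far ends, $\varphi-\phi$ and $U-K(\nabla\phi)$ have positive definite Hessians transversally to $\Gamma$.
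\end{lemma}

\begin{proof}
Let $\mathcal N$ be a small neighborhood of the geodesics, made of integral curves of $X_0=\nabla K(\nabla\varphi)\cdot\nabla$ issued from $0$. Choose a smooth function $\mathsf b\ge0$ on $\mathcal N\setminus\{0\}$ that is constant on these curves, equals $\varphi-S^0$ on the shore, and vanishes only on the prolonged geodesics. For $C_1\ge1$ set
$$\psi=\mathsf b\,\exp\Big(\frac{C_1}{S^0+\mathsf b}-\frac{C_1}\varphi\Big).$$
The derivatives of $\mathsf b$ grow at most like powers of $1/|x|$, so $\psi$ is smooth and flat at $0$. We have $X_0\psi\ge cC_1\psi$. Since $|\nabla\mathsf b|^2\le C|x|^{-C}\mathsf b$, we also have $|\nabla\psi|^2\le C\psi$ in a $C_1$-dependent neighborhood of the geodesics, with $C$ independent of $C_1$. Fixing $C_1$ large and shrinking $\mathcal N$, we get
$$U-K(\nabla(\varphi-\psi))=X_0\psi+\O(|\nabla\psi|^2)\ge\psi.$$
Moreover $\varphi-\psi=S^0$ on the shore.

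Let $\epsilon>0$ be small. Take a smooth $\mathsf f\le S^0+2\epsilon$ with $\mathsf f(t)=t$ for $t\le S^0+\epsilon$ and $0\le\mathsf f'<1$ beyond, and let $\Gamma$ end at $\varphi=S^0+\epsilon$. Set
$$\phi_-=\min\Big(S^0,\frac{S^0\varphi}{S^0+\epsilon}\Big),\qquad\phi_+=S^0+\tfrac12(S^0+7\epsilon-\varphi)_+.$$
Define $\phi_1=\min(\phi_+,\max(\mathsf f(\varphi-\psi),\phi_-))$ in $\mathcal N$, and $\phi_1=\phi_-$ outside. On $\partial\mathcal N$, either $\varphi\ge S^0+7\epsilon$ and $\phi_+=\phi_-$, or $\psi\ge c$ and $\mathsf f(\varphi-\psi)\le\phi_-$. So $\phi_1$ is Lipschitz. It equals $\mathsf f(\varphi-\psi)$ near $\Gamma$, and $S^0$ on the shore and near infinity. By convexity of $K$, the function $U-K(\nabla\phi_1)$ has a positive essential lower bound outside any neighborhood of $\Gamma$.

For small $\epsilon'$, the function $S^0+\operatorname{sgn}(\phi_1-S^0)(|\phi_1-S^0|-\epsilon')_+$ equals $S^0$ near the shore. Mollify it at a scale much smaller than $\epsilon'$, and glue the result to $\phi_1$ with a fixed cut-off equal to $1$ near $\Gamma$. By convexity, the strict inequality is preserved.
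\end{proof}

\subsection{The weight of the model}
Let $\chi\in C_0^\infty(\R^n;[0,1])$ equal $1$ for $|y|\le1$, and set
$$\mathsf G(x,y)=S^0+\chi(y)(\phi(x)-S^0),\qquad G^0(z)=\min_{z'}\Big(\mathsf G(z')+\frac{|z-z'|^2}{2\kappa}\Big).$$
For small $\kappa$, $G^0$ is smooth, $\Phi_{G^0}$ is strictly plurisubharmonic, and $\nabla G^0(z'+\kappa\nabla\mathsf G(z'))=\nabla\mathsf G(z')$. Hence
$$\Lambda_{G^0}=\{(x-i\kappa\partial_y\mathsf G,\ y/\kappa+i\partial_x\mathsf G)\}.$$
Now $\partial_y\mathsf G$ vanishes on the shore and for $|y|\le1$. In this parametrization we therefore have, by (M2),
\begin{equation}\label{base}
p_1^0=W(x)(1+\O(\kappa)),\qquad\Re p_2^0\ge U-K(\nabla\phi)+c\min(1,|y/\kappa|^2).
\end{equation}
Thus $\Re p_2^0$ vanishes only on the lift of $\Gamma$ to $\Lambda_2^0$. We call $\gamma^0$ the projection of this lift.

Near $\gamma^0$ we have $g_2^0=y^2/2\kappa+\Re\tilde\varphi(x-iy)$ and $G^0=\tilde\phi(x)$, where the tilde denotes the same minimization in $x$ alone. So $g_2^0-G^0\asymp y^2+(\tilde\varphi-\tilde\phi)(x)$ for small $\kappa$. The last difference lies between the values of $\varphi-\phi$ at the two minimizers. By Lemma \ref{sub}, $g_2^0-G^0$ is non-negative and vanishes exactly on $\gamma^0$. Both it and $\Re p_2^0\circ\iota_{G^0}$ have positive definite transversal Hessians along $\gamma^0$, except at $0$ and at the far ends.

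The zeros of $p_1^0$ on $\Lambda_{G^0}$ are the points $(x,\xi+i\chi\nabla\phi(x))$ with $W(x)=0$. They project onto a hypersurface $Z^0$, and they form a graph over the real shell inside
$$\mathcal M^0=\{(x,\xi+is\nabla W(x));\ W(x)=0,\ \xi\in\R^n,\ |s|<s_0\},$$
with $s_0$ independent of $\kappa$. For small $\kappa$ and bounded $x$, $\mathcal M^0=\Lambda_{g_0^0}$ with $g_0^0=\dist(x,\text{shore})^2/2\kappa$. The function $S^0+g_0^0-G^0$ vanishes on $Z^0$ together with its gradient, and its second normal derivative is $\kappa^{-1}+\O(1)$. So it equals $\frac12(\ell^0)^2$, where $\ell^0$ is a real defining function of $Z^0$. From now on $\kappa$ is fixed.

\subsection{Perturbation}
Take a closed ball whose interior contains the support of $G^0-S^0$. We let $\mathcal U$ be a neighborhood of the parts of $\Lambda_{G^0}$ and $\mathcal M^0$ above it. This set lies in $\{|\Im x|<\delta\}$ if $\kappa$ was chosen small enough. Outside the ball we shall have $G=S$, and Assumption 1 gives what is needed there. Inside it, ``close'' means arbitrarily close in $C^\infty$ to the corresponding object of the model as $\varepsilon\to0$. By the stable manifold theorem, $g_2$ and $X$ are close near $\gamma^0$.

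\smallskip{\it The well.} Diagonalize $k''(0)$ and $U''(0)$ simultaneously. Then the linear part of $X^0$ and the Hessian of $g_2^0$ at $0$ are diagonal and positive. Hence $Xg_2\ge c|z|^2$ near $0$, uniformly. By Taylor's formula and \eqref{var},
$$\Re p_2\circ\iota_{(1-\vartheta)g_2}=\vartheta\big[(1-\vartheta)Xg_2+\vartheta\,p_2(x,\xi)+\O(|z|^3)\big].$$
This gives (1), with $\eta$ and $B$ independent of the perturbation.

\smallskip{\it The instantons.} The manifold $\mathcal M=\{\exp(-isH_{p_1})\omega;\ \omega\in\Sigma,\ |s|<s_0\}$ is Lagrangian for $\Im\sigma$. Thus $\mathcal M=\Lambda_{g_0}$, where $g_0$ is close and vanishes on $\Sigma$. We can write $g_0=\frac12\ell_0^2$ with $\ell_0$ close.

Inside $p_1^{-1}(0)$, the manifolds $\mathcal M$ and $\mathcal C$ have complementary real dimensions. For the model they are transversal at $\omega_j^0$, because $\mathcal H>0$. So they have a unique intersection point $\omega_j$ nearby, and it defines a non-degenerate instanton. Let $z_j$ be its projection, and let $\gamma_j(t)$ be the integral curve of $X$ with $\gamma_j(0)=z_j$. By \eqref{dG}, the function $D_j=S_j+g_0-g_2$ vanishes at $z_j$, and so does its differential.

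\smallskip{\it The shell.} Near $Z^0$ we set $G'=S+g_0-\frac12\ell^2$, where $\ell$ is close to $\ell^0$ and is chosen as follows. Away from the $z_j$ we take $\ell=\ell^0+\ell_0-\ell_0^0$, with matching signs. Then $G'=S$ outside the support of $G^0-S^0$. Near $z_j$ we prescribe along $\gamma_j$
$$\ell=\pm t\sqrt{2D_j/t^2},\qquad d\ell=dD_j/\ell.$$
These jets are smooth at $t=0$. For the model they are the jets of $\ell^0$, so they can be realized with $\ell$ close.

Since $\iota_{G'}=\iota_{g_0}$ on $Z=\{\ell=0\}$, the function $p_1\circ\iota_{G'}$ vanishes on $Z$. By \eqref{base} and closeness, it vanishes there simply and has no other zeros. Its zero set is still a graph over $\Sigma$ in $\mathcal M$. This is (3).

\smallskip{\it The arcs.} Let the arc of the model end at $t=t_3$, and fix $0<t_1<t_2<t_3$. Near $z_j$, the function $\psi_j=g_2-G'-(S_j-S)$ vanishes on $\gamma_j$ together with its differential. Using a partition of unity, we extend $G'$ to a function close to $G^0$, equal to $S$ outside the ball, for which this remains true from a point of $\frac13B$ up to $\gamma_j(t_2)$. By \eqref{var},
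$$\Re p_2\circ\iota_{G'}=X\psi_j+\O(|d\psi_j|^2).$$
Since $X$ is tangent to $\gamma_j$, this also vanishes to second order on the arc. The transversal Hessians are close. Hence both functions are $\asymp\dist(z,\gamma_j)^2$ in a fixed tube around the arc.

It remains to correct the two ends. Let $\chi_1\ge0$ be supported away from $Z$ and be the sum of the following bumps. One is supported in $B$ and positive on $\frac12\overline B$. For each $j$, another one depends only on the flow time near $\gamma_j([0,t_3])$, vanishes for $t\le t_1$, and has positive derivative for $t>t_1$. Set $G=G'-\epsilon_1\chi_1$, with $\epsilon_1$ small and fixed before $\varepsilon$.

Near $\gamma_j([t_1,t_3])$ we have $|d\chi_1|\le CX\chi_1$, so the correction increases $\Re p_2$ by at least $\frac12\epsilon_1X\chi_1$. For $t_2\le t\le t_3$ this dominates the effect of the perturbation. In the same way, $g_2-G>0$ there and on $\frac12\overline B$. Away from $\gamma^0$ the inequalities of the model are strict, and they persist. We obtain (2), (4) and (5), with $\gamma_j$ running from $\partial B$ to $\gamma_j(t_1)$. \qed

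\section{WKB constructions}

\subsection{Preliminaries}
We return to the original coordinates and set
$$Tu(z)=(2\pi\kappa h)^{-\frac n2}\int e^{-(z-x)^2/2\kappa h}u(x)\,dx,\qquad\|v\|_G^2=\int_{\C^n}|v|^2e^{-2\Phi_G/h}.$$
Then $\|Tu\|_0=ch^{n/4}\|u\|$. By stationary phase, $T$ maps a formal WKB function $ae^{i\psi/h}$ to one with the same Lagrangian manifold, whose leading amplitude satisfies $\tilde a_0^2\,dz=a_0^2\,dx$.

We use the pseudodifferential calculus in the complex domain \cite{Sj1,HiS}. If $Q$ is an entry of $P$ and $q(z,\zeta)$ is its Weyl symbol, then $TQ=\tilde QT$, where
\begin{equation}\label{op}
\tilde Qv(z)=(2\pi h)^{-n}\iint e^{i(z-z')\zeta/h}\,q\Big(\frac{z+z'}2,\zeta\Big)v(z')\,dz'd\zeta.
\end{equation}
As contour we take, with $c>0$ small,
$$\zeta=\int_0^1\zeta_G(z'+t(z-z'))\,dt+ic\,\frac{\overline{z-z'}}{\la z-z'\ra}.$$
It is reached from the standard contour through the weights $tG$. By \eqref{iota}, this deformation stays inside the convex set $\{|\Im x|<\delta_0\}$. On the contour,
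\begin{equation}\label{ker}
\Re\,i(z-z')\zeta=\Phi_G(z)-\Phi_G(z')-c|z-z'|^2/\la z-z'\ra,
\end{equation}
and the Jacobian is controlled by the $C^{1,1}$ norm of $G$. So, in the norm $\|\cdot\|_G$, these operators are local up to exponentially small errors, and they are uniformly bounded up to a factor $\la y\ra^2$. Formula \eqref{op} also defines $\tilde P$ on $C_0^\infty(\C^n)^2$. We call {\it negligible} a function that is $\O(h^\infty)$ in this norm. In this section we omit the factor $h^{-n/4-n_E/2}$.

\subsection{From the well to the crossing}
Write $g_2=y^2/2\kappa+\Im\psi_2$ with $\psi_2$ holomorphic. The transform of \eqref{well} has the form $(h\tilde a_1,\tilde a_2)e^{i\psi_2/h}$. At each order, $\tilde a_2$ solves a transport equation along $X$, and $\tilde a_1$ is obtained by dividing by $p_1|_{\Lambda_2}$. This formal solution therefore extends near $\overline B$, and along $\gamma_j$ up to $z_j$ excluded. Since $G\le g_2$, its Borel sums solve the equation up to negligible errors.

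\subsection{The outgoing Lagrangian manifold}
Let $\gamma_j'\subset Z$ be the oriented curve that corresponds, by Proposition \ref{weight}(3), to the real trajectory through $\omega_j^\flat$. Let $\Lambda_1$ be the flow-out of $\mathcal C$ under $H_{p_1}$, starting near $\omega_j$ and continued along $\iota_G(\gamma_j')$.

\begin{lemma}\label{pos}
Near $\gamma_j'$ one has $\Lambda_1=\{\zeta=\psi_1'(z)\}$, with $\psi_1=\psi_2$ on $\mathcal C$. The function $g_1=y^2/2\kappa+\Im\psi_1$ satisfies, locally, $g_1-G-(S_j-S)\asymp\dist(z,\gamma_j')^2$.
\end{lemma}

\begin{proof}
Fix a point of $\iota_G(\gamma_j')$, and let $v\mapsto v^*$ be the conjugation of $\C^{2n}$ with respect to the totally real space $T\Lambda_G$. The space $Tp_1^{-1}(0)$ is the complexification of $T\iota_G(Z)$. By Proposition \ref{weight}(3), the complex flow identifies $T\iota_G(Z)$ with $T_{\omega_j^\flat}\Sigma$ modulo $\C H_{p_1}$. Hence the Hermitian form $\frac1{2i}\sigma(v,v^*)$ on $T\Lambda_1/\C H_{p_1}$ is $\mathcal H$.

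So $T\Lambda_1$ is non-negative with respect to $T\Lambda_G$, and meets it along one real line. For a strictly plurisubharmonic quadratic weight, a complex Lagrangian plane is non-negative if and only if it is generated by a pluriharmonic quadratic form lying below the weight (see \cite{CHS}). This gives the graph property and the positivity of the transversal Hessian of $g_1-G$. Finally $dg_1=dG$ on $\gamma_j'$, and $g_1-G=S_j-S$ at $z_j$.
\end{proof}

\subsection{At the crossing}
Since $\{p_1,p_2\}(\omega_j)\ne0$, the manifolds $\Lambda_1$ and $\Lambda_2$ meet cleanly along $\mathcal C$. Near $z_j$ we can thus write $i(\psi_1-\psi_2)=t^2/2$, where $t$ is now a holomorphic function with $dt\ne0$. We have $g_2-g_1=\Re t^2/2$. By Proposition \ref{weight}(5) and Lemma \ref{pos}, $\Re t^2\le-c|t|^2$ on $\gamma_j$ and $\Re t^2\ge c|t|^2$ on $\gamma_j'$. We choose the sign of $t$ so that $\Re t>0$ on the outgoing half of $\gamma_j'$.

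The Weber function
$$Y_\nu(t)=\frac1{\Gamma(\nu)}\int_0^\infty\lambda^{\nu-1}e^{(\lambda t-\lambda^2/2)/h}\,d\lambda$$
is entire in $(\nu,t)$. It satisfies $Y_0=1$, $h\partial_tY_\nu=\nu Y_{\nu+1}$ and $(h\partial_t-t)Y_{\nu+1}=hY_\nu$. For $t\ne0$ it has the classical expansions in powers of $h$,
\begin{equation}\label{Y}
\begin{aligned}
Y_\nu&\sim(-h/t)^\nu(1+\cdots)&&\text{if }|\arg(-t)|<3\pi/4,\\
Y_\nu&\sim\sqrt{2\pi h}\,\Gamma(\nu)^{-1}t^{\nu-1}e^{t^2/2h}(1+\cdots)&&\text{if }|\arg t|<\pi/4,
\end{aligned}
\end{equation}
which can be differentiated in $\nu$. For bounded $t$ and $\nu$ one has $|Y_\nu|\le Ch^{-C}\max(1,|e^{t^2/2h}|)$. Set $A_\nu=Y_\nu e^{i\psi_2/h}$ and $B_\nu=Y_{\nu+1}e^{i\psi_2/h}$. Since $G\le\min(g_1,g_2)$, these functions and their $\nu$-derivatives are $\O(h^{-C}e^{\Phi_G/h})$ near $z_j$.

On the coefficients $(a,b)$ of $aA_\nu+bB_\nu$, the operator $h\partial_z$ acts by the matrix
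$$\begin{pmatrix}h\partial_z+i\psi_2'&h\,\partial_zt\\ \nu\,\partial_zt&h\partial_z+i\psi_1'\end{pmatrix}.$$
Let $\tilde Q$ be a differential operator with principal symbol $q$. Put $Q^{(l)}=e^{-i\psi_l/h}\tilde Qe^{i\psi_l/h}$ and $\delta q=(q|_{\Lambda_1}-q|_{\Lambda_2})/t$. Multiplying the matrices above, we find that $\tilde Q$ acts by
\begin{equation}\label{act}
\begin{pmatrix}Q^{(2)}+\O(h\nu)&h\,\delta q+\O(h^2)\\ \nu\,\delta q+\O(h\nu)&Q^{(1)}+\O(h\nu)\end{pmatrix},
\end{equation}
where the coefficient of each power of $h$ is a differential operator, polynomial in $\nu$.

The same holds for pseudodifferential operators, up to negligible errors. To see this, conjugate by $e^{i\psi_2/h}$ and take coordinates $(z'',t)$. Each of the operators $h$, $h\partial_{z''}$ and $(h\partial_t-t)h\partial_t$ gains a factor $h$ on our expressions. By repeated division of the symbol, $\tilde Q$ is the sum of a differential operator and of terms $Q'\mathcal D_1\cdots\mathcal D_L$. Here $L$ is arbitrary, the $\mathcal D_l$ are among these operators, and $Q'$ has a holomorphic symbol, hence is locally bounded.

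We look for a solution of the form
$$\sum_{m\ge0}\frac{h^m}{m!}\,\partial_\nu^m\begin{pmatrix}h\alpha_{1,m}A_\nu+\beta_{1,m}B_\nu\\ \alpha_{2,m}A_\nu+h\beta_{2,m}B_\nu\end{pmatrix}\Big|_{\nu=0},$$
where the coefficients are formal series in $h$. Multiplication by $\nu$ amounts to multiplying by $h$ and replacing $m$ by $m+1$ in the coefficients. Let $hL_l$ be the leading part of $(P_l-\rho)^{(l)}$. The equation $L_la=0$ means $\mathcal L_{H_{p_l}}(a^2dz)=2iE\,a^2dz$. By \eqref{act}, the equations at each order are
\begin{equation}\label{sys}
\begin{aligned}
L_2\alpha_{2,m}&=\cdots,&\qquad\delta p_1\,(\beta_{1,m}-t\alpha_{1,m})+r|_{\Lambda_2}\,\alpha_{2,m}&=\cdots,\\
L_1\beta_{1,m}&=\cdots,&\delta p_2\,(\alpha_{2,m+1}+t\beta_{2,m})+r^*|_{\Lambda_1}\,\beta_{1,m}&=\cdots,
\end{aligned}
\end{equation}
where $r^*$ is the symbol of $R^*$, and the right sides involve only lower orders.

Since $\{p_1,p_2\}\ne0$, the $\delta p_l$ do not vanish and the $L_l$ are transversal to $\{t=0\}$. Given $\alpha_{2,m}$, the second equation determines $\beta_{1,m}$ on $\{t=0\}$. The third one determines it everywhere, and the second one then gives $\alpha_{1,m}$. In the same way, the fourth and first equations give $\alpha_{2,m+1}$ and $\beta_{2,m}$. So \eqref{sys} is solvable to all orders in a fixed neighborhood of $z_j$, with arbitrary Cauchy data for $\alpha_{2,0}$.

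By \eqref{Y}, on both halves of $\gamma_j$ this is a WKB solution with phase $\psi_2$. Its amplitude is a series in $h^l(\ln h)^m$, $m\le l$, with second component $\alpha_{2,0}+\O(h\ln h)$. We choose the Cauchy data in this class, order by order, so as to match the solution coming from the well.

On the incoming half of $\gamma_j'$ the solution is exponentially small in $\|\cdot\|_G$, since $G<g_2$ there. On the outgoing half it has the form
\begin{equation}\label{out}
\sqrt h\,\big(b(z;h),\ hb'(z;h)\big)\,e^{i\psi_1/h},
\end{equation}
with $b,b'$ in the same class, and $b_0$ the leading term of $\sqrt{2\pi}\,\beta_{1,0}$. At $\omega_j$ we have $|\delta p_1|=|H_{p_1}t|$ and $dp_1|_{\Lambda_2}=-\delta p_1\,dt$. So \eqref{sys} shows that $\varpi_1=b_0^2\,dz$ satisfies
\begin{equation}\label{jump}
|\varpi_1(H_{p_1},v)|=2\pi|r(\omega_j)|^2\,|(\varpi/dp_1)(v)|\quad\text{at }\omega_j.
\end{equation}

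\subsection{Global asymptotic solution}\label{glob}
We continue the WKB solutions to the end of $\gamma_j$, and along $\gamma_j'$ up to a point as far away as we wish. There is no further crossing, because the trajectories through the $\omega_j^\flat$ are distinct. We then glue Borel sums together, and cut off where $G<g_l$, as well as at the far ends of the $\gamma_j'$.

This gives $\w\in C_0^\infty(\C^n)^2$ such that $\w$, $\bar\partial\w$ and $(\tilde P-\rho)\w$ are $\O(h^{-C})$ in $\|\cdot\|_G$. The last two are negligible outside small neighborhoods of these far ends.

\section{Agmon estimates}

The next lemma is a version of the quantization--multiplication formula of \cite{Sj2,Ma2}. In it, $G$ may range over any bounded set of $C^{1,1}$ functions that are constant outside a fixed compact set and satisfy $|\partial_\xi G|\le\delta'<\delta_0$. We take $R_0$ large, $F\in C_0^\infty(\R^{2n})$ and $\theta=\O(h\ln\frac1h)$, and set
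$$G_\theta=G-\theta F,\qquad q_{l,\theta}=p_l\circ\iota_{G_\theta}-i\theta H_{p_l}(\mathsf v\cdot\xi).$$

\begin{lemma}\label{agmon}
Let $b_1,b_2$ be functions with $b_l,\nabla b_l=\O(\la y\ra^{-2})$. Let $\lambda=\O(h)$, $u\in H^2(\R^n)^2$, $\w\in C_0^\infty(\{|x|<R_0/2\})^2$, and $v=Tu-\w$. Then, with all norms taken for $G_\theta$,
$$\sum_l\int\Re(b_lq_{l,\theta})|v_l|^2e^{-2\Phi_{G_\theta}/h}\le Ch\|v\|^2+C\|v\|\big(\|\mathsf r\|+h^{-C}\|\bar\partial\w\|+e^{-1/h}\|\w\|\big),$$
where $\mathsf r=T(P_\theta-\lambda)u-(\tilde P-\lambda)\w$. For small $h$, $C$ does not depend on $F$ or $\theta$. The same holds for each $P_{l,\theta}$ separately.
\end{lemma}

\begin{proof}
On the contour of \eqref{op}, $\zeta-\zeta_{G_\theta}(z)=\O(|z-z'|)$. Expand $q$ to first order at $(z,\zeta_{G_\theta}(z))$. By \eqref{ker} and Schur's lemma,
$$\tilde Qv=(q\circ\iota_{G_\theta})\,v+(\partial_\zeta q\circ\iota_{G_\theta})\cdot(hD_z-\zeta_{G_\theta})v+\la y\ra^2\,\O\big(h\|v\|+h^{-C}\|\bar\partial v\|\big),$$
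where the last term comes from Stokes' formula. Up to a term in $\bar\partial v$,
$$\bar v\,e^{-2\Phi_{G_\theta}/h}(hD_z-\zeta_{G_\theta})v=hD_z\big(|v|^2e^{-2\Phi_{G_\theta}/h}\big).$$
An integration by parts shows that the second term contributes $\O(h)\|v\|^2$. So do $\lambda$ and the coupling.

It remains to treat $P_\theta-P=\theta Q_\theta$. This is a differential operator of order two with smooth coefficients supported in $\{|x|\ge R_0\}$, and the symbol of $Q_\theta$ is $\operatorname{diag}(-iH_{p_l}(\mathsf v\cdot\xi))+\O(\theta+h)$. On the Bargmann side, its kernel consists of its matrix elements between coherent states. These are $\O(e^{-cR_0^2/h})$ if one of the two points lies in $\{|x|\le R_0/2\}$. Hence neither $\w$ nor the variations of $G$ contribute when $R_0$ is large.

Elsewhere the kernel is the symbol times the reproducing kernel, plus $\O(h^{\frac12-n}\la y\ra^2\la(z-z')/\sqrt h\ra^{-\infty})$. The factor $e^{\theta|F(z)-F(z')|/h}$ is bounded for $|z-z'|\le h^{1/4}$, and polynomially bounded everywhere. So $\theta Q_\theta$ may be replaced by its symbol, with an error $o(h)\|v\|^2$.
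\end{proof}

We now choose $b_l$ and $F$ for the weight of Proposition \ref{weight}. By (3), the deformed trajectories have velocity $\mathsf cH_{p_1}$, where $\mathsf c=1-iH_{p_1}s$. This vector is tangent to $\Lambda_G$, on which $\sigma$ is real. Hence $\mathsf c\,dq_1$ is real on $Z$, and we can extend $\mathsf c$ near $Z$ so that $\mathsf cq_1$ is real, with $\mathsf c=1$ outside a compact set. With a cut-off $\chi$ equal to $1$ near $Z$, set
$$b_1=i\chi\mathsf c+\la y\ra^{-4}\,\overline{q_1},\qquad b_2=\la y\ra^{-2}.$$
Then $\Re(b_1q_1)=\la y\ra^{-4}|q_1|^2$. On $Z$, the vector field in \eqref{var} is the velocity of the deformed trajectories.

Since $\Sigma$ is non-trapping, there is an escape function $F_\infty$, equal to $x\cdot\xi$ for large $|x|$, with $H_{p_1}F_\infty\ge c$ on $\Sigma$ (see \cite{Ma3}). We transfer it to $Z$ by (3). We extend it so that $XF_\infty>0$ on the $\gamma_j$, which is possible because they are transversal to $Z$. Let $F$ be $F_\infty-\mathsf v\cdot\xi$, cut off outside a neighborhood of $Z\cup\bigcup\gamma_j$. By \eqref{var} and Proposition \ref{weight}(4), for small $\theta$,
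\begin{equation}\label{ell}
\Re(b_1q_{1,\theta})\ge c\theta\ \text{ everywhere},\qquad\Re(b_2q_{2,\theta})\ge c\theta\ \text{ outside }B.
\end{equation}
The first inequality is obtained in the same way for $G=0$, with $F$ supported near $\Sigma$.

\section{Comparison between asymptotic and true solution}

\subsection{The resonant state}
\begin{lemma}\label{exist}
For small $c>0$, $P$ has exactly one resonance $\rho$ with $|\rho-hE|\le ch$. Its expansion is the formal eigenvalue. A suitably normalized resonant state $u$ equals a cut-off Borel sum $w$ of \eqref{well}, up to $\O(h^\infty)$ in $L^2(|x|<R_0)$.
\end{lemma}

\begin{proof}
Take $\theta=Mh$ with $M$ large, and put $\mathcal R_l=(P_{l,\theta}-\lambda)^{-1}$. The operator $P_{1,\theta}-\lambda$ has index zero. Lemma \ref{agmon} and \eqref{ell}, with $G=0$, give $\mathcal R_1=\O(h^{-1})$ in the disc. By the harmonic approximation, $\mathcal R_2=\O(h^{-1})$ on its boundary, and $P_{2,\theta}$ has one simple eigenvalue inside. These bounds hold from $L^2$ to the semiclassical space $H^2$.

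The real characteristic sets of $p_1$ and $p_2$ are disjoint. A pseudodifferential partition of unity therefore shows that $\mathcal R_1R\mathcal R_2$ and $\mathcal R_2R^*\mathcal R_1$ are $\O(h^{-1})$, where the coupling is the distorted one. By the Schur complement formula, $(P_\theta-\lambda)^{-1}=\operatorname{diag}(\mathcal R_1,\mathcal R_2)+\O(1)$ on the circle. So the spectral projection $\Pi$ is bounded and has rank one. Since $w$ is a quasimode of infinite order, $u=\Pi w=w+\O(h^\infty)$.
\end{proof}

From now on $\theta=Nh\ln\frac1h$, with $N$ large and fixed, and $u_\theta$ is the corresponding distorted state.

\subsection{Near the well}
\begin{lemma}\label{near}
The function $Tu_\theta-\w$ is negligible on $B$.
\end{lemma}

\begin{proof}
We use a logarithmic correction of the weight, as in \cite{HS1}. Let $\mathsf f(t)=t$ for $t\le\eta$, with $0\le\mathsf f'\le1$ and $\mathsf f$ constant for $t\ge2\eta$. Define
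$$\hat G=\mathsf f\Big(g_2-Mh\ln\big(1+\frac{g_2}{2Mh}\big)\Big)$$
on $\{g_2\le4\eta\}$, and extend it by a constant. Its $C^{1,1}$ norm is bounded uniformly in $M$ and $h$. We have $d\hat G=(1-\vartheta)\,dg_2$ with $\vartheta\ge Mh/(2Mh+g_2)$. By Proposition \ref{weight}(1), $\Re p_2\circ\iota_{\hat G}$ is non-negative, and it is at least $cMh$ outside $\{g_2\le Mh\}$. The zero set of $p_1\circ\iota_{\hat G}$ is $\Sigma$, so the first inequality of \eqref{ell} holds with $F$ supported near $\Sigma$.

Let $\chi_0$ equal $1$ for $g_2\le3\eta$ and be supported in $\{g_2<4\eta\}$, and let $\w_0$ be $\chi_0$ times the WKB solution of Section 5.2. Apply Lemma \ref{agmon} to $v=Tu_\theta-\w_0$, with $M$ large. We get
$$\|v\|_{\hat G_\theta}\le C\|\mathbf 1_{\{g_2\le Mh\}}v\|_0+\O(h^\infty)\le\O(h^\infty)+Ce^{-cR_0^2/h}\|u_\theta\|,$$
by Lemma \ref{exist}. Since $\hat G\ge0$, we have $\|u_\theta\|\le h^{-C}(1+\|v\|_{\hat G_\theta})$, and the last term is absorbed. Finally $\hat G\ge G-Ch\ln\frac1h$ on $B$.
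\end{proof}

\subsection{Up to the outgoing region}
Fix $R_1$ large and let $F_1=\sup_{|x|\le R_1+2}F$. The function $F_\infty$ tends to $+\infty$ along the outgoing trajectories. In Section \ref{glob} we cut the curves $\gamma_j'$ at points where $F_\infty>F_1+1$, and we choose $R_0$ afterwards.

\begin{proposition}\label{comp}
The function $v=Tu_\theta-\w$ is polynomially bounded in $\|\cdot\|_G$, and $\|\mathbf 1_{\{|x|\le R_1+2\}}v\|_G=\O(h^{N-C})$ with $C$ independent of $N$.
\end{proposition}

\begin{proof}
Passing from $G$ to $G_\theta$ multiplies the weight by $h^{NF}$. So $\bar\partial\w$ and $(\tilde P-\rho)\w$ are $\O(h^{N(F_1+1)-C})$ in $\|\cdot\|_{G_\theta}$. Lemma \ref{agmon}, \eqref{ell} and Lemma \ref{near} give the same bound for $\|v\|_{G_\theta}$, with another $C$. Both statements follow.
\end{proof}

\section{Asymptotics of the width}

\subsection{Proof of Theorem \ref{main}}
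Let $\chi$ be a radial cut-off equal to $1$ for $|x|\le R_1$ and to $0$ for $|x|\ge R_1+1$. Near this annulus $G=S$, and each outgoing trajectory crosses it once, with $\xi\ne0$. There $\Lambda_1$ is non-negative, and its only real tangent direction is $H_{p_1}$. It is therefore a graph over $x$. Hence \eqref{out} is, up to a negligible term, the transform of a Gaussian beam
$$w_j=h^{\frac12-\frac n4-\frac{n_E}2}\big(c(x;h),\,hc'(x;h)\big)e^{i\psi(x)/h},$$
where $\Im\psi-S_j$ is comparable to the squared distance to the ray, and $c_0^2\,dx=\varpi_1$.

We invert $T$ in Proposition \ref{comp}. Its kernel has Gaussian decay in $x$, so the region where $G\ne S$ does not contribute if $R_1$ is large. Since $u$ does not depend on $N$, we obtain $u=\sum w_j+\O(h^\infty e^{-S/h})$ in $L^2$ near the annulus. By elliptic regularity this also holds in $H^1$.

We have $\la\chi u,u\ra=1+\O(h^\infty)$, and Green's formula gives
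$$\Im\rho\,\la\chi u,u\ra=\frac1{2i}\la[\chi,P]u,u\ra.$$
Distinct beams have disjoint frequency sets, so their cross terms are $\O(h^\infty e^{-2S/h})$. Laplace's method, applied transversally to each ray, yields an expansion of the announced form. The leading contribution of $w_j$ to $-\Im\rho$ is
$$h^{\frac32-n_E}\,\pi^{\frac{n-1}2}\,\frac{I_j}2\,e^{-2S_j/h},\qquad I_j=\frac{2|\xi|\,|c_0|^2}{\sqrt{\det\Im\psi''_\perp}},$$
where $\psi''_\perp$ is the transversal Hessian.

Intrinsically, $I_j=|\varpi_1(H_{p_1},v)|\det\big(\frac1{2i}\sigma(v_l,\overline{v_m})\big)^{-1/2}$ for any basis $v$ of $T\Lambda_1/\C H_{p_1}$. We take the image of a basis of $T_{\omega_j}\mathcal C$ under the flow. The determinant is then $\det\mathcal H$. The complex time elapsed since $\omega_j$ has imaginary part $s_j$, so the transport equation multiplies $|\varpi_1(H_{p_1},v)|$ by $e^{-2Es_j}$. In particular $I_j$ is constant along the ray. By \eqref{jump} and \eqref{A}, $\pi^{\frac{n-1}2}I_j/2=A(\omega_j,s_j)$. \qed

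\subsection{Proof of Corollary \ref{cor} and Remark \ref{rem}}
In case (a), take $\varkappa=(x,\sqrt\tau\xi)$. The normalized symbols are $V_1+\tau\xi^2$ and $\xi^2+V_2$.

In case (b), take $\varkappa=|\mu|(x,\xi)$. Up to $\O(\mu)$ on bounded sets, the normalized symbols are $\nabla V_1(0)\cdot x-\operatorname{sgn}\mu$ and $\xi^2+(\Omega x)^2$. Here $\varphi=\frac12\la\Omega x,x\ra$ has a unique non-degenerate minimum on the shore, which is a hyperplane.

In both cases the involution $(x,\xi)\mapsto(\bar x,-\bar\xi)$ preserves $\mathcal C$ and $\mathcal M$ and fixes $\omega_j^0$. By uniqueness it fixes $\omega_j$ and $\omega_j^\flat$. So $x_j^*$ is real and $\omega_j^\flat$ is a turning point. A trajectory with two turning points is periodic, hence the $\omega_j^\flat$ lie on distinct trajectories. Along $\exp(itH_{p_1})\omega_j$ we have $\xi=i\eta$ and $dx=-2\eta\,dt$. This short arc contributes $-\operatorname{sgn}(s_j)\,d_1(x_j^*,\text{sea})$ to the action, and $s_j>0$ exactly when $W(0)<0$.

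In case (c), take $\varkappa=(\xi,-x)$, and $\delta_0$ so large that $\varkappa(\mathcal U)\subset\{|x|<\delta_0\}$. For small $\varepsilon$, $x\cdot\xi$ increases along the trajectories in $\Sigma$ at a rate at least $\mu$. The points $\omega_j^\flat$ are near the distinct points $(0,-x^j)$, so no two of them are on the same trajectory.

For the Gaussian well, the eikonal equation is $\sum\alpha_l(\partial_l\varphi)^2=\ln(1+x^2)$. The metric is bounded below by the radial one in which every $\alpha_l$ equals $\alpha_1$. So the minimal geodesics are the two segments of the $x_1$-axis, which gives $S^0$. On this axis, $m_l=\partial_l^2\varphi$ solves
$$\alpha_1(\partial_1\varphi)\,m_l'+\alpha_lm_l^2=(1+x_1^2)^{-1},\qquad m_l(0)=\alpha_l^{-1/2}\qquad(l\ge2).$$
The function $\partial_1\varphi/x_1$ solves the same problem with $\alpha_1$ in place of $\alpha_l$. By comparison, $m_l$ stays finite and larger than $\partial_1\varphi/x_1$. Thus there is no focal point, and the minima on the sphere are non-degenerate. \qed

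\subsection{Proof of Theorem \ref{global}}
We use analyticity in a parameter, an idea that has also served to bound magnetic tunneling from below \cite{FSW}. We first show that $\rho(\mu)$ extends holomorphically to an $h$-independent neighborhood of any $\mu_*\in(0,\mu_1]$.

Replace the distortion by the dilation $\mathsf v=x$, with $\theta$ small but independent of $h$. The resonances are unchanged. The coefficients are holomorphic in a strip, so the first part of the proof of Lemma \ref{agmon} applies. Let $F$ be chosen as in Section 6 for $G=0$ and $\mu=\mu_*$. It vanishes on a ball around $0$ which is disjoint from $\Sigma$. Let $\chi_0\ge0$ vanish near $0$ and equal $1$ outside this ball, and take the weight $G=\theta(\chi_0\sup|F|-F)$. It is non-negative and vanishes near $0$. For small $\theta$, the dilated symbols on $\Lambda_G$ satisfy
$$\Re(b_1q_1)\ge c\theta,\qquad\Re(b_2q_2)\ge c\min(1,|z|^2).$$

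The first inequality gives $\mathcal R_1=\O(1)$ in the norm $\|T\cdot\|_G$, for $\lambda=\O(h)$ and all complex $\mu$ with $|\mu-\mu_*|\le c'\theta$. Next, $P_{2,\theta}-P_2$ is form-bounded by $C\theta P_2$. So $\mathcal R_2=\O(h^{-1})$ in $L^2$ on the circle $|\lambda-hE|=ch$, and there is one eigenvalue inside. The second inequality gives
$$h\|Tu\|_G\le C\|T(P_{2,\theta}-\lambda)u\|_G+Ch\|Tu\|_0.$$
Since $G\ge0$, the bound on $\mathcal R_2$ also holds in the weighted norm. The equations give the same bounds for $h^2\Delta\mathcal R_l$.

Hence $h^2R^*\mathcal R_1R\mathcal R_2=\O(h)$ on the circle. Switching on the coupling continuously, we see that $P_\theta$ has exactly one eigenvalue in the disc. It is simple, and therefore holomorphic in $\mu$.

Enlarge $I$ so that it contains a small $\mu_2>0$ to which Corollary \ref{cor}(b) applies. Since $r_0(0)\ne0$, we have $f_{0,0}>0$ there. The function
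$$\mathsf u(\mu)=h\ln\big|\rho(\mu)-\overline{\rho(\bar\mu)}\big|$$
is subharmonic and negative in a fixed connected neighborhood of $I$, and $\mathsf u(\mu_2)\ge-C$. On a smaller neighborhood, its Riesz mass and the harmonic part of its Riesz decomposition are therefore uniformly bounded. The logarithmic kernel is integrable on segments, so $\int_I|\mathsf u|\le C$. \qed

\end{document}
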